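\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\Hol}{{\mathcal O}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Convergent Interpolation]{\bf Convergent Interpolation in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}\label{sec:intro}

In \cite{BL}, Bloom and Levenberg show that the pluripotential energy of a probability measure $\mu$, introduced in \cite{BBGZ}, measures how large a Vandermonde determinant can be at points distributed like $\mu$. Their method is to insert a weight. This multiplies the determinant by a factor that depends only on the distribution of the points, and optimizing over the weight expresses the energy as a Legendre transform of the weighted transfinite diameter. We apply this idea to a problem on polynomial interpolation.

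Let $K\subset\CC^n$ be compact and polynomially convex, with equilibrium measure $\mu_K$. For each $d$, choose nodes in $K$ for Lagrange interpolation of degree $d$. Call this array {\it convergent} if the interpolants of every function holomorphic near $K$ converge to it uniformly on $K$. For $n=1$ and $K$ regular, a theorem of Kalm\'ar \cite{Ka} and Walsh (\cite{Wa}, Chapter VII) says that an array is convergent exactly when each of its limit distributions has the same potential as $\mu_K$ outside $K$. For nodes on the boundary, this means that they are distributed according to $\mu_K$. The proof rests on Hermite's remainder formula, which is not available for general nodes when $n>1$.

The corresponding questions in several variables were taken up in \cite{BBCL92}; see \cite{BBCL12} for a survey. The main advance since then is the theorem of Berman, Boucksom and Witt Nystr\"om \cite{BBW}: arrays with asymptotically maximal Vandermonde determinants, and hence arrays with subexponential Lebesgue constants, are distributed according to $\mu_K$. There are also density conditions for stable sampling \cite{BO} and for stable interpolation \cite{AMO}. None of these applies to a general convergent array. Its nodes may cluster, and already for $n=1$ its determinants can be arbitrarily small. To our knowledge it has remained open, even for a triangle or a disk in $\RR^2$, whether convergence forces the nodes to follow $\mu_K$.

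We prove that it does. Theorem \ref{main} shows that $\mu_K$ dominates every limit distribution of a convergent array when both are tested against plurisubharmonic functions. For $n=1$ this is the condition of Kalm\'ar and Walsh. For real sets, and for nodes on a sphere or a torus bounding a ball or a polydisk, it forces equality. Thus Runge's phenomenon occurs for every other distribution, at a rate bounded below by the pluripotential energy (Theorem \ref{runge}). For real sets we also determine all distributions that are possible with more nodes or with fewer (Theorem \ref{real}). The result for more nodes covers arbitrary recovery algorithms and, unlike the impossibility theorem of \cite{PTK}, assumes no stability. When $n>1$, no condition on the distribution alone can guarantee that a given array converges; see Section \ref{sec:final}.

We also show that the nodes can always be taken from a single sequence, with Lebesgue constants of polynomial growth (Theorem \ref{nested}). In one variable, Leja sequences have subexponential Lebesgue constants on nonpolar sets \cite{To}, and polynomial bounds are known for special sets \cite{CP}, \cite{AN}. In several variables, good sequences on products of planar sets are obtained by intertwining \cite{Si62}, \cite{Ca}. We know of no earlier construction for general sets.

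Our one change to the method of \cite{BL} is to make the weight holomorphic. It then acts by multiplication on the data at the nodes, and the determinant of this action is the product of its values. The Vandermonde determinant at the nodes never has to be estimated. We conclude, as in \cite{BBW}, with the differentiability theorem of Berman and Boucksom \cite{BB}.

Section \ref{sec:back} contains the background and the statements, and Section \ref{sec:elem} contains four lemmas. Theorem \ref{main} is proved in Section \ref{sec:proof}, and Theorems \ref{runge} and \ref{real} in Section \ref{sec:energy}. Section \ref{sec:seq} constructs the sequences, using a coupling theorem of Lyons \cite{Ly}.

\section{Background and main results.}\label{sec:back}

List the monomials of $\CC^n$ as $e_1,e_2,\dots$ in order of nondecreasing degree. The first $s=s_d=\binom{n+d}{n}$ of them span the space $\Pol_d$ of polynomials of degree at most $d$. For ${\bf a}=(a_1,\dots,a_s)$ and a real function $Q$, put
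$$VDM_d({\bf a})=\det[e_i(a_j)],\qquad VDM^Q_d({\bf a})=VDM_d({\bf a})\,e^{-d\sum_jQ(a_j)}.$$
For a nonpluripolar compact set $H$ and a real $Q\in C(H)$, define
$$\Phi_H(Q):=\lim_{d\to\infty}\frac1{ds}\log\max_{H^s}|VDM^Q_d|.$$
This is the logarithm of the normalized weighted transfinite diameter, written $\log\bar\delta^w(H)$ with $w=e^{-Q}$ in \cite{BL}. It decreases in $Q$, and $\Phi_H(Q+c)=\Phi_H(Q)-c$ for constants $c$. Hence it is $1$-Lipschitz for the supremum norm $\|\cdot\|_H$.

Let $L(\CC^n)$ be the class of plurisubharmonic (psh) functions $u$ with $u\le\log^+|z|+O(1)$, and set
$$V_{H,Q}:=\sup\{u\in L(\CC^n):u\le Q\text{ on }H\},\qquad V_H:=V_{H,0}.$$
A star denotes upper semicontinuous regularization. The set $H$ is {\it regular} if $V_H$ is continuous. We normalize $dd^c$ so that the {\it equilibrium measure} $\mu_H:=(dd^cV_H^*)^n$ has mass one. With $u_0=\frac12\log(1+|z|^2)$, the Monge-Amp\`ere energy of a psh function $u$ with $u-u_0$ bounded is
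$$E(u)=\frac1{n+1}\sum_{j=0}^n\int_{\CC^n}(u-u_0)(dd^cu)^j\wedge(dd^cu_0)^{n-j}.$$

\begin{theorem}[\cite{BB}]\label{bb}
Let $H$ be compact and nonpluripolar, and let $Q\in C(H)$. The limit $\Phi_H(Q)$ exists, and $\Phi_H(Q)=c_n-E(V^*_{H,Q})$ with $c_n$ depending only on $n$. Moreover,
\begin{equation}\label{deriv}
\lim_{t\to0}\frac{\Phi_H(tQ)-\Phi_H(0)}{t}=-\int Q\,d\mu_H .
\end{equation}
\end{theorem}

From now on, except in Theorem \ref{nested}, $K\subset\CC^n$ is compact, nonpluripolar and polynomially convex. Every compact subset of $\RR^n$ is polynomially convex. We write $\Hol(K)$ for the functions holomorphic near $K$, and $PSH(K)$ for the functions that are continuous and psh near $K$.

We use two classical approximation theorems. The first is due to Bremermann (\cite{Br}; see also \cite{Sib}). Since $K$ has arbitrarily small pseudoconvex neighborhoods, it says that each $\psi\in PSH(K)$ is a uniform limit on $K$ of functions
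\begin{equation}\label{special}
\frac1r\max_{1\le j\le l}\log|g_j|,\qquad r,l\in{\mathbb N},\quad g_j\in\Hol(K).
\end{equation}
The usual statement has positive coefficients in front of the logarithms; round them to rationals to get this form.

The second is the Bernstein-Walsh-Siciak theorem \cite{Si81}. For $f\in\Hol(K)$, the distance ${\rm dist}_K(f,\Pol_d)$ tends to zero geometrically. If $K$ is regular, $\Omega_R:=\{V_K<\log R\}$ and $1<R'<R$, then
\begin{equation}\label{bws}
{\rm dist}_K(f,\Pol_d)\le C\,(R')^{-d}\sup_{\Omega_R}|f|
\end{equation}
for $f$ holomorphic on $\Omega_R$, with $C$ independent of $f$ and $d$.

\begin{definition}
An {\it array} is a sequence of finite sets $X_d\subset K$. Put $[X_d]:=\sum_{x\in X_d}\delta_x$. A {\it limit distribution} of the array is the weak-* limit of a subsequence of $s_d^{-1}[X_d]$.

A {\it sampling scheme} on the array is a sequence of linear maps $T_d:\CC^{X_d}\to\Pol_d$ with $T_d(p|_{X_d})=p$ for all $p\in\Pol_d$. We write $T_df$ for $T_d(f|_{X_d})$. The scheme is {\it convergent} if $\|T_df-f\|_K\to0$ for all $f\in\Hol(K)$. Its {\it growth exponent} is
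$$\lambda(T):=\sup_{f\in\Hol(K)}\limsup_{d\to\infty}\frac1d\log\|T_df\|_K\in[0,\infty].$$
If $\#X_d=s_d$ for all $d$, then $T_d$ is the Lagrange operator $L_d$, and we speak of a {\it Lagrange array}.
\end{definition}

Least squares approximation gives examples with more than $s_d$ nodes. A convergent scheme has $\lambda(T)=0$.

Call $a\in K$ a {\it peak point} if some $\rho_a\in PSH(K)$ vanishes at $a$ and is negative on $K\setminus\{a\}$. If $K\subset\RR^n$, every point is a peak point: take $\rho_a=-{\rm Re}\sum_j(z_j-a_j)^2$. Real affine functions show that the sphere of a ball, and the distinguished boundary of a polydisk, consist of peak points.

\begin{theorem}\label{main}
Let $\mu$ be a limit distribution of a sampling scheme which is convergent or, more generally, has $\lambda(T)=0$. Then
\begin{equation}\label{order}
\int\psi\,d\mu\le\int\psi\,d\mu_K
\end{equation}
for all $\psi\in PSH(K)$ with $\psi\le0$ on $K$. For a Lagrange array, (\ref{order}) holds for all $\psi\in PSH(K)$. If the nodes of that array also lie in a compact set of peak points, in particular if $K\subset\RR^n$, then
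$$\frac1{s_d}[X_d]\to\mu_K\quad\text{weak-*}.$$
\end{theorem}

For a probability measure $\mu$ on $K$, set
$$I_K(\mu):=\sup_{Q\in C(K)}\Big[\Phi_K(0)-\Phi_K(Q)-\int Q\,d\mu\Big].$$
This is the pluripotential energy, normalized to vanish at $\mu_K$. For convex $K$, the main theorem of \cite{BL} identifies it with $\log\bar\delta(K)-\log W(\mu)$ in the notation of that paper.

\begin{theorem}\label{runge}
Suppose that a Lagrange array lies in a compact set of peak points and has a limit distribution $\mu\ne\mu_K$. Then $I_K(\mu)>0$, and for each $\kappa<I_K(\mu)$ there is $f\in\Hol(K)$ with
$$\limsup_{d\to\infty}\|L_df\|_K^{1/d}>e^\kappa .$$
\end{theorem}

The next result needs two more notions. An array is {\it interpolating} if each restriction map $\Pol_d\to\CC^{X_d}$ is onto and every $f\in\Hol(K)$ is a uniform limit on $K$ of polynomials $p_d\in\Pol_d$ with $p_d=f$ on $X_d$. For $K$ regular, $R>1$ and $X\subset K$, put
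$$\varepsilon(X,R):=\sup\{\|f\|_K:\ f\text{ holomorphic on }\Omega_R,\ |f|\le1,\ f|_X=0\}.$$
An algorithm that sees only the values on $X$ cannot distinguish such an $f$ from $-f$. So its worst error on the unit ball of $H^\infty(\Omega_R)$ is at least $\varepsilon(X,R)$. We say that an array {\it attains the polynomial rate} if
$$\limsup_{d\to\infty}\varepsilon(X_d,R)^{1/d}\le1/R\quad\text{for all }R>1 .$$

\begin{theorem}\label{real}
Let $K\subset\RR^n$ be compact and regular, and let $\mu$ be a finite positive measure on $K$. Then $\mu$ is a limit distribution of
\begin{enumerate}
\item some convergent Lagrange array if and only if $\mu=\mu_K$;
\item some convergent sampling scheme if and only if $\mu\ge\mu_K$;
\item some array attaining the polynomial rate if and only if $\mu\ge\mu_K$;
\item some interpolating array if and only if $\mu\le\mu_K$.
\end{enumerate}
\end{theorem}

Finally, let $H_m:={\rm span}(e_1,\dots,e_m)$. If interpolation from $H_m$ at $m$ given points of $K$ is uniquely solvable, its {\it Lebesgue constant} is the norm of the interpolation operator on $C(K)$.

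\begin{theorem}\label{nested}
Let $K\subset\CC^n$ be a compact set lying in no algebraic hypersurface. There is a sequence $a_1,a_2,\dots$ in $K$ such that, for every $m$, interpolation from $H_m$ at $a_1,\dots,a_m$ is uniquely solvable and has Lebesgue constant
$$\Lambda_m\le Cm^2\log^2(m+1).$$
Here $C$ is an absolute constant. If $K$ is polynomially convex, the interpolants of every $f\in\Hol(K)$ converge to $f$ uniformly on $K$.
\end{theorem}

\section{Elementary properties.}\label{sec:elem}

For a bounded open set $U\supset K$, let $A^2(U)$ be the Hilbert space of holomorphic functions on $U$ that are square integrable for Lebesgue measure. For a finite set $X\subset K$, define
$$\Gamma_d(X,U):=\sup\{\|p\|_K:\ p\in\Pol_d,\ p=f\text{ on }X\text{ for some }f\text{ with }\|f\|_{A^2(U)}\le1\}.$$
This quantity replaces the Lebesgue constant. It involves only those data that come from holomorphic functions.

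\begin{lemma}\label{ubp}
For every sampling scheme and every bounded open $U\supset K$,
$$\limsup_{d\to\infty}\frac1d\log\Gamma_d(X_d,U)\le\lambda(T).$$
\end{lemma}

\begin{proof}
If $p\in\Pol_d$ and $p=f$ on $X_d$, then $p=T_df$. So $\Gamma_d(X_d,U)$ is at most the norm of the bounded operator $T_d:A^2(U)\to C(K)$. For $\lambda'>\lambda(T)$, the operators $e^{-\lambda'd}T_d$ are pointwise bounded. By the Banach-Steinhaus theorem their norms are bounded.
\end{proof}

Let $K_\delta:=\{z:{\rm dist}(z,K)\le\delta\}$.

\begin{lemma}\label{cont}
If $Q$ is continuous near $K$, then $\Phi_{K_\delta}(Q)\to\Phi_K(Q)$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
The functions $V_{K_\delta,Q}$ increase as $\delta\downarrow0$ and are at most $V_{K,Q}$. Let $u\in L(\CC^n)$ satisfy $u\le Q$ on $K$, and let $\eta>0$. The set $\{u-Q<\eta\}$ is an open neighborhood of $K$, so $u-\eta\le V_{K_\delta,Q}$ for small $\delta$. Hence $V_{K_\delta,Q}\uparrow V_{K,Q}$, and $V^*_{K_\delta,Q}\uparrow V^*_{K,Q}$ almost everywhere.

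These functions differ from $u_0$ by a uniformly bounded amount for small $\delta$. By the Bedford-Taylor convergence theorem \cite{BT82}, $E$ is continuous along such increasing sequences. Now use Theorem \ref{bb}.
\end{proof}

\begin{lemma}\label{peak}
Let $S\subset K$ be a compact set of peak points. Given $\varphi\in C(K)$ and $\eta>0$, there is $\psi\in PSH(K)$ with $\psi\le\varphi$ on $K$ and $\psi\ge\varphi-\eta$ on $S$.

Consequently, if a finite positive measure $\mu$ on $S$ satisfies (\ref{order}) for all $\psi\in PSH(K)$ with $\psi\le0$ on $K$, then $\mu\ge\mu_K$.
\end{lemma}

\begin{proof}
For $a\in S$ and $A$ large, $\psi_a:=\varphi(a)-\eta/2+A\rho_a$ is at most $\varphi$ on $K$. It exceeds $\varphi-\eta$ on a neighborhood of $a$ in $K$. Cover $S$ by finitely many such neighborhoods, and let $\psi$ be the maximum of the corresponding $\psi_a$.

If $\varphi\le0$, then $\psi\le0$ on $K$, and so
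$$\int\varphi\,d\mu-\eta\mu(K)\le\int\psi\,d\mu\le\int\psi\,d\mu_K\le\int\varphi\,d\mu_K .$$
Letting $\eta\to0$ gives $\int|\varphi|\,d\mu\ge\int|\varphi|\,d\mu_K$, which means $\mu\ge\mu_K$.
\end{proof}

For vectors in a Hilbert space, write $G(v_1,\dots,v_s):=(\det[\langle v_i,v_j\rangle])^{1/2}$. Part (2) of the next lemma is a form of the classical comparison of eigenvalues with singular values.

\begin{lemma}\label{gram}
Let $M$ be a linear map of norm at most one between Hilbert spaces.
\begin{enumerate}
\item We have $G(Mv_1,\dots,Mv_s)\le G(v_1,\dots,v_s)$.
\item If $M$ maps a finite dimensional space to itself, then
$$|\det M|\,G(v_1,\dots,v_s)\le G(Mv_1,\dots,Mv_s).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of the $Mv_j$ lies between $0$ and that of the $v_j$, which gives (1). For (2) we may assume that the $v_j$ are independent. Let $v_{s+1},\dots,v_N$ be an orthonormal basis of their orthogonal complement. Then
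$$|\det M|\,G(v_1,\dots,v_s)=G(Mv_1,\dots,Mv_N)\le G(Mv_1,\dots,Mv_s)\prod_{j>s}\|Mv_j\|,$$
and the last product is at most one.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{sec:proof}

Theorems \ref{main}, \ref{runge} and \ref{real} all follow from one inequality.

\begin{proposition}\label{key}
Let $d_k\to\infty$, and let $X^k\subset K$ be finite sets with $s_{d_k}^{-1}[X^k]\to\mu$ weak-*. Suppose that $\lambda\in\RR$ satisfies
$$\limsup_{k\to\infty}\frac1{d_k}\log\Gamma_{d_k}(X^k,U)\le\lambda$$
for every bounded open $U\supset K$. Then, for all $\psi\in PSH(K)$ with $\psi\le0$ on $K$,
\begin{equation}\label{keyineq}
\int\psi\,d\mu+\Phi_K(0)-\Phi_K(-\psi)\le\lambda .
\end{equation}
\end{proposition}

\begin{proof}
We first work in a fixed degree and then pass to the limit.
\vskip6pt

\noindent{\bf Step 1}: {\sl Let $X\subset K$ be finite with $\Gamma:=\Gamma_d(X,U)<\infty$, and let $q$ be holomorphic on $U$ with $|q|\le1$. Then}
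\begin{equation}\label{finite}
\prod_{x\in X}|q(x)|\cdot\max_{K^s}|VDM_d|\le\Gamma^s\Big[\frac1{s!}\int_{U^s}|VDM_d({\bf a})|^2\prod_{j=1}^s|q(a_j)|^2\,d\vol({\bf a})\Big]^{1/2}.
\end{equation}
\vskip6pt

The restriction map $\pi:A^2(U)\to\CC^X$ is continuous. It is onto because $A^2(U)$ contains the polynomials. Give $\CC^X$ the quotient norm
$$\|\xi\|:=\min\{\|f\|_{A^2(U)}:\pi f=\xi\}.$$
This is a Hilbert norm, and $\pi$ has norm at most one. By the definition of $\Gamma$ and homogeneity,
\begin{equation}\label{lower}
\|p\|_K\le\Gamma\|\pi p\|\qquad(p\in\Pol_d).
\end{equation}

Put $v_j:=\pi e_j$ for $j\le s$. By (\ref{lower}) these vectors are independent, and for each $y\in K$ the functional $\pi p\mapsto p(y)$ on their span has norm at most $\Gamma$. Write $s$ such functionals, and the $v_j$, in an orthonormal basis of the span. Hadamard's inequality then gives
\begin{equation}\label{one}
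|VDM_d(y_1,\dots,y_s)|\le\Gamma^sG(v_1,\dots,v_s)\qquad(y_1,\dots,y_s\in K).
\end{equation}

Let $M$ be multiplication by $q$ on $\CC^X$. It is diagonal in the standard basis, so $\det M=\prod_{x\in X}q(x)$. Since $M\pi f=\pi(qf)$ and $|q|\le1$ on $U$, it has norm at most one. Apply Lemma \ref{gram}(2) to $M$, and then Lemma \ref{gram}(1) to $\pi$:
\begin{equation}\label{two}
\prod_{x\in X}|q(x)|\cdot G(v_1,\dots,v_s)\le G(Mv_1,\dots,Mv_s)\le G(qe_1,\dots,qe_s).
\end{equation}
The last Gram determinant is taken in $A^2(U)$. Expanding the determinants gives the identity
$$G(qe_1,\dots,qe_s)^2=\frac1{s!}\int_{U^s}\big|\det[q(a_j)e_i(a_j)]\big|^2\,d\vol({\bf a}).$$
Together with (\ref{one}) and (\ref{two}), this proves (\ref{finite}).
\vskip6pt

\noindent{\bf Step 2}: {\sl Inequality (\ref{keyineq}) holds when $\psi$ has the form (\ref{special}) and is finite and negative on $K$.}
\vskip6pt

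Take $\delta>0$ so small that the $g_j$ are holomorphic near $K_\delta$ and $\psi$ is finite and negative on $K_\delta$. Let $U:=\{z:{\rm dist}(z,K)<\delta\}$. Write $d=d_k$ and $X=X^k$, with $k$ large enough that $\Gamma_d(X,U)<\infty$. Put $b:=\lceil d/r\rceil$ and
$$q_\theta:=\frac1l\sum_{j=1}^le^{i\theta_j}g_j^{\,b},\qquad\theta\in[0,2\pi]^l .$$
Since $br\ge d$ and $\psi<0$, we have
\begin{equation}\label{qupper}
|q_\theta|\le e^{br\psi}\le e^{d\psi}\le1\quad\text{on }U.
\end{equation}

Fix $x\in X$ and an index $j$ for which $|g_j(x)|$ is largest. By Jensen's formula in the variable $\theta_j$, the mean of $\log|q_\theta(x)|$ over $\theta$ is at least $br\psi(x)-\log l$. Summing over $x$, we find a $\theta$ with
\begin{equation}\label{qlower}
\sum_{x\in X}\log|q_\theta(x)|\ge br\sum_{x\in X}\psi(x)-\#X\log l .
\end{equation}

Insert (\ref{qupper}) and (\ref{qlower}) into (\ref{finite}), and use $\vol(U)^s/s!\le e^{\vol(U)}$. The result is
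\begin{multline*}
br\sum_{x\in X}\psi(x)-\#X\log l+\log\max_{K^s}|VDM_d|\\
\le s\log\Gamma_d(X,U)+\tfrac12\vol(U)+\log\max_{K_\delta^s}|VDM_d^{-\psi}|.
\end{multline*}
Divide by $ds$ and let $k\to\infty$. We have $br/d\to1$, the ratio $\#X/s$ is bounded, and $\psi$ is continuous on $K$. Therefore
$$\int\psi\,d\mu+\Phi_K(0)\le\lambda+\Phi_{K_\delta}(-\psi).$$
Let $\delta\downarrow0$ and apply Lemma \ref{cont}.
\vskip6pt

\noindent{\bf Step 3}: {\sl Inequality (\ref{keyineq}) holds in general.}
\vskip6pt

Let $\psi\in PSH(K)$ with $\psi\le0$ on $K$, and let $\eta>0$. By Bremermann's theorem, some $\psi'$ of the form (\ref{special}) is within $\eta$ of $\psi-2\eta$ on $K$. Then Step 2 applies to $\psi'$, and $\|\psi'-\psi\|_K\le3\eta$. The left side of (\ref{keyineq}) is continuous in $\psi$ for the norm $\|\cdot\|_K$, so we may let $\eta\to0$.
\end{proof}

\begin{remark}\label{const}
If $\mu$ is a probability measure, adding a constant to $\psi$ does not change the left side of (\ref{keyineq}). In that case (\ref{keyineq}) holds for all $\psi\in PSH(K)$.
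\end{remark}

\begin{corollary}\label{zero}
If $\lambda=0$ in Proposition \ref{key}, then (\ref{order}) holds for all $\psi\in PSH(K)$ with $\psi\le0$ on $K$.
\end{corollary}

\begin{proof}
Apply (\ref{keyineq}) to $t\psi$ with $t>0$. This gives
$$\int\psi\,d\mu\le\frac{\Phi_K(-t\psi)-\Phi_K(0)}t .$$
By (\ref{deriv}), the right side tends to $\int\psi\,d\mu_K$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemma \ref{ubp} and Corollary \ref{zero}. For a Lagrange array, $\mu$ and $\mu_K$ both have mass one, so we may add any constant to $\psi$.

If the nodes lie in a compact set of peak points, Lemma \ref{peak} gives $\mu\ge\mu_K$, and hence $\mu=\mu_K$. Thus $\mu_K$ is the only limit point of the probability measures $s_d^{-1}[X_d]$, and they converge to it.
\end{proof}

\section{Relation with the energy and the case of real sets.}\label{sec:energy}

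\begin{proof}[Proof of Theorem \ref{runge}]
Since $\mu\ne\mu_K$, there is $Q\in C(K)$ with $\int Q\,d\mu<\int Q\,d\mu_K$. By (\ref{deriv}),
$$\Phi_K(0)-\Phi_K(tQ)-t\int Q\,d\mu>0$$
for small $t>0$. Thus $I_K(\mu)>0$.

It remains to show that $\lambda(L)\ge I_K(\mu)$, and we may assume $\lambda(L)<\infty$. Let $S$ be a compact set of peak points containing the nodes. Given $Q\in C(K)$ and $\eta>0$, Lemma \ref{peak} provides $\psi\in PSH(K)$ with $\psi\le-Q$ on $K$ and $\psi\ge-Q-\eta$ on $S$. Then
$$\Phi_K(-\psi)\le\Phi_K(Q)\quad\text{and}\quad\int\psi\,d\mu\ge-\int Q\,d\mu-\eta .$$
By Lemma \ref{ubp}, Proposition \ref{key} and Remark \ref{const},
$$\lambda(L)\ge\Phi_K(0)-\Phi_K(Q)-\int Q\,d\mu-\eta .$$
Take the supremum over $Q$ and $\eta$.
\end{proof}

We recall a standard construction. Let $W$ be a finite dimensional space of polynomials. A {\it Fekete set} for $W$ consists of $\dim W$ points of $K$ that maximize the modulus of the evaluation determinant of a basis. The maximum is positive because $K$ is nonpluripolar. By Cramer's rule, the Lagrange basis $(\ell_y)$ of $W$ at these points satisfies $\|\ell_y\|_K\le1$.

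In particular, if $F_d$ is a Fekete set for $\Pol_d$, then
\begin{equation}\label{fekete}
\|f-L_df\|_K\le(1+s_d)\,{\rm dist}_K(f,\Pol_d),
\end{equation}
so $(F_d)$ is convergent. Also $s_d^{-1}[F_d]\to\mu_K$ by \cite{BBW}.

\begin{proof}[Proof of Theorem \ref{real}]
We begin with necessity. Every point of $K$ is a peak point, so in (1) and (2) it follows from Theorem \ref{main} and Lemma \ref{peak}.

For (3), let $(X_d)$ attain the polynomial rate. Fix $0<\tau<1$ and put $d':=\lfloor\tau d\rfloor$. Let $U\supset K$ be bounded and open. The compact sets $\{V_K\le\log R\}$ decrease to $K$ as $R\downarrow1$, so we can choose $R>1$ with $\overline{\Omega_R}\subset U$. There is a constant $c$ such that $|f|\le c$ on $\Omega_R$ whenever $\|f\|_{A^2(U)}\le1$.

Suppose that such an $f$ agrees on $X_d$ with $p\in\Pol_{d'}$. By the definition of $V_K$, we have $|p|\le R^{d'}\|p\|_K$ on $\Omega_R$. Therefore
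$$\|p-f\|_K\le\varepsilon(X_d,R)\big(R^{d'}\|p\|_K+c\big).$$
For large $d$ we have $\varepsilon(X_d,R)R^{d'}\le1/2$, and then $\|p\|_K\le3c$. So $\Gamma_{d'}(X_d,U)$ is bounded for large $d$.

Along the subsequence defining $\mu$ we have $s_{d'}^{-1}[X_d]\to\tau^{-n}\mu$. Corollary \ref{zero} and Lemma \ref{peak} give $\tau^{-n}\mu\ge\mu_K$. Let $\tau\uparrow1$.

For (4), let $(X_d)$ be interpolating. The space $W_d:=\{p\in\Pol_d:p|_{X_d}=0\}$ has dimension $s_d-\#X_d$. Let $Y_d$ be a Fekete set for $W_d$, with Lagrange basis $(\ell_y)$. It is disjoint from $X_d$, and $Z_d:=X_d\cup Y_d$ is a Lagrange array.

Given $f\in\Hol(K)$, choose $p_d\in\Pol_d$ tending to $f$ with $p_d=f$ on $X_d$. The Lagrange interpolant of $f$ at $Z_d$ is
$$p_d+\sum_{y\in Y_d}(f-p_d)(y)\,\ell_y ,$$
and its norm is $O(s_d)$. So $(Z_d)$ has growth exponent zero, and Theorem \ref{main} gives $s_d^{-1}[Z_d]\to\mu_K$. Since $X_d\subset Z_d$, we get $\mu\le\mu_K$.

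We turn to sufficiency. For (1), use $(F_d)$.

For (2) and (3), note first that $K$ has no isolated point. Indeed, removing such a point $a$ would leave $V_K^*$ unchanged, and would leave a polynomially convex set whose extremal function is positive at $a$. This contradicts regularity.

Now let $\mu\ge\mu_K$. Approximate $\mu-\mu_K$ by finite combinations of point masses, and replace each mass by the appropriate number of distinct nearby points. This yields sets $Y_d\subset K\setminus F_d$ with $s_d^{-1}[Y_d]\to\mu-\mu_K$. Let $X_d:=F_d\cup Y_d$, and let $T_d$ be interpolation at $F_d$. This scheme is convergent and has limit distribution $\mu$. By (\ref{fekete}) and (\ref{bws}), the array attains the polynomial rate.

For (4), every array with $X_d\subset F_d$ is interpolating. Let $\mu\le\mu_K$. Partition $K$ into finitely many Borel sets $B$ of diameter at most $\eta$ whose relative boundaries are $\mu_K$-null. Keep
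$$\big\lfloor\#(F_d\cap B)\,\mu(B)/\mu_K(B)\big\rfloor$$
points of $F_d\cap B$, and none if $\mu_K(B)=0$. The number kept in $B$, divided by $s_d$, tends to $\mu(B)$. Letting $\eta\to0$ slowly with $d$ gives $s_d^{-1}[X_d]\to\mu$.
\end{proof}

\begin{remark}
The equilibrium measures of the real cube, ball and simplex have unbounded densities \cite{BT86}, \cite{Ba}. So on these sets no array of $O(d^n)$ uniformly distributed samples attains the polynomial rate, whatever algorithm is used to process them.
\end{remark}

\section{Sequences of nodes.}\label{sec:seq}

We choose the nodes at random, with law given by the squared Vandermonde determinant. The first moment computation in Step 3 is familiar from volume sampling; see for instance \cite{DW}. The choices for different $m$ are made compatible by the following theorem.

Let $D$ be a countable set, and let $H\subset\ell^2(D)$ have an orthonormal basis $\phi_1,\dots,\phi_m$. By the Cauchy-Binet formula,
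$${\bf P}^H(\{a_1,\dots,a_m\}):=|\det[\phi_i(a_j)]|^2$$
defines a probability measure on the $m$-element subsets of $D$.

\begin{theorem}[\cite{Ly}, Sections 6 and 7]\label{lyons}
If $H\subset H'$ are finite dimensional subspaces of $\ell^2(D)$, there is a probability measure on pairs $(A,A')$ with $A\subset A'$ whose marginals are ${\bf P}^H$ and ${\bf P}^{H'}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{nested}]
Below, $C_1$ and $C_2$ are absolute constants.
\vskip6pt

\noindent{\bf Step 1}: {\sl There is a probability measure $\nu$ carried by a countable set $D\subset K$ such that}
\begin{equation}\label{bm}
\|p\|_K^2\le C_1m\log^2(m+1)\,\|p\|^2_{L^2(\nu)}\qquad(p\in H_m,\ m\ge1).
\end{equation}
\vskip6pt

We use the argument of Kiefer and Wolfowitz \cite{KW}. Let $N=2^k$ with $k\ge0$, and let $v(x)$ be the column vector $(e_1(x),\dots,e_N(x))$. The convex hull of the matrices $v(x)v(x)^*$, $x\in K$, is compact. Let $B=\int vv^*\,d\nu_k$ maximize the determinant on it, where $\nu_k$ is a finitely supported probability measure. Since $K$ lies in no algebraic hypersurface, $\det B>0$.

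For $x\in K$, the derivative of $\log\det((1-t)B+tv(x)v(x)^*)$ at $t=0$ is not positive. That is, $v(x)^*B^{-1}v(x)\le N$. The entries of $B^{-1/2}v$ form an orthonormal basis of $H_N$ in $L^2(\nu_k)$. Hence
$$\|p\|_K^2\le N\|p\|^2_{L^2(\nu_k)}\qquad(p\in H_N).$$
Put $\nu:=\sum_{k\ge0}\nu_k/((k+1)(k+2))$, and let $D$ be its set of atoms. Choosing $k$ with $m\le2^k<2m$ gives (\ref{bm}).
\vskip6pt

\noindent{\bf Step 2}: {\sl There are random sets $A_1\subset A_2\subset\cdots$ in $D$, with $\#A_m=m$, such that}
\begin{equation}\label{law}
{\rm Prob}(A_m=\{a_1,\dots,a_m\})=|\Delta_m(a_1,\dots,a_m)|^2\prod_{j=1}^m\nu(\{a_j\}).
\end{equation}
{\sl Here $\Delta_m$ is the evaluation determinant of an orthonormal basis of $H_m$ in $L^2(\nu)$.}
\vskip6pt

The map $p\mapsto(p(a)\nu(\{a\})^{1/2})_{a\in D}$ embeds the spaces $H_m\subset L^2(\nu)$ isometrically as an increasing sequence of subspaces of $\ell^2(D)$. The associated probability measures are given by (\ref{law}). Theorem \ref{lyons} couples each of them with the next. Use the conditional laws of these couplings as the transition probabilities of a Markov chain $(A_m)$.
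\vskip6pt

\noindent{\bf Step 3}: {\sl Some realization of $(A_m)$ has the required Lebesgue constants.}
\vskip6pt

Almost surely, $\Delta_m\ne0$ at $A_m$ for all $m$. Let $\ell_{m,1},\dots,\ell_{m,m}\in H_m$ be the Lagrange basis at $A_m$, and put $S_m:=\sum_j\|\ell_{m,j}\|^2_{L^2(\nu)}$. By Cramer's rule,
$$\ell_{m,j}(x)=\frac{\Delta_m(a_1,\dots,a_{j-1},x,a_{j+1},\dots,a_m)}{\Delta_m(a_1,\dots,a_m)}.$$
The squared denominator cancels against the density in (\ref{law}). Since $\int|\Delta_m|^2\,d\nu^{\otimes m}=m!$ and $\nu$ has mass one,
$${\mathbb E}S_m\le\frac1{m!}\sum_{j=1}^m\iint|\Delta_m(a_1,\dots,a_{j-1},x,a_{j+1},\dots,a_m)|^2\,d\nu(x)\,d\nu^{\otimes m}({\bf a})=m .$$
Therefore
$${\mathbb E}\sum_{m\ge1}\frac{S_m}{m^2\log^2(m+1)}\le\sum_{m\ge1}\frac1{m\log^2(m+1)}=:C_2<\infty .$$

So some realization has $S_m\le C_2m^2\log^2(m+1)$ for all $m$ at once. Enumerate its points so that $A_m=\{a_1,\dots,a_m\}$. By the Cauchy-Schwarz inequality and (\ref{bm}),
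$$\Lambda_m^2\le m\sum_j\|\ell_{m,j}\|_K^2\le C_1m^2\log^2(m+1)\,S_m\le C_1C_2m^4\log^4(m+1).$$

Finally, let $K$ be polynomially convex and $f\in\Hol(K)$. For $s_d\le m<s_{d+1}$, the interpolation error is at most $(1+\Lambda_m)\,{\rm dist}_K(f,\Pol_d)$. The first factor grows polynomially in $d$ and the second decays geometrically.
\end{proof}

\section{Final comments.}\label{sec:final}

For $n=1$, apply (\ref{order}) to $\psi=\pm\log|z-a|$ with $a\notin K$. This shows that $\mu$ and $\mu_K$ have the same potential outside $K$, which is the condition of Kalm\'ar and Walsh. For regular planar sets that condition is also sufficient.

For $n>1$, the limit distribution cannot decide whether a given array converges. Examples of the following kind are well known. Let $K=[-1,1]^n$ and $d\ge2$, and let $\ell_1,\dots,\ell_s$ be the Lagrange basis at $F_d=\{x_1,\dots,x_s\}$. On $K$ we have $\sum_j\ell_j=1$ and $\sum_j\ell_j(x)|x_j-x|^2=0$, so some $\ell_j$, say $\ell_1$, changes sign. Its zero set disconnects the cube, and hence contains a point $y$ that is not a node.

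Choose a polynomial $f$ that vanishes at $x_2,\dots,x_s$ and has $f(y)=1$. If $x_1$ is moved to a point $x$ near $y$ with $\ell_1(x)\ne0$, the interpolant of $f$ becomes $f(x)\ell_1/\ell_1(x)$. This is as large as we please. By Lemma \ref{ubp}, moving one node in each degree can therefore destroy convergence, while the limit distribution remains $\mu_K$.

Away from peak points, (\ref{order}) cannot be improved to equality. Let $K$ be the closed unit ball of $\CC^n$, let $L_d$ interpolate at $F_d$, and let $0<r<1$. For $h$ homogeneous of degree $m>d$, the interpolant at $rF_d$ is $r^m(L_dh)(z/r)$. Its norm on $K$ is at most $r^{m-d}s_d\|h\|_K$. Expanding $f\in\Hol(K)$ in homogeneous polynomials shows that $(rF_d)$ is convergent. Its limit distribution is the invariant measure on the sphere of radius $r$.

Two questions are not answered here. For $n>1$ and nodes in the interior of $K$, we do not know whether every probability measure satisfying (\ref{order}) comes from some convergent Lagrange array. We also do not know whether the greedy (Leja) sequences in several variables are always convergent, since the sequences of Theorem \ref{nested} are obtained differently.

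\end{document}
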